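# Quadratic wave equations on lattices and the stability of anharmonic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that small localized solutions of the Fermi–Pasta–Ulam–Tsingou lattice on $\mathbb Z^d$ decay and scatter in every dimension $d\ge2$, for an arbitrary smooth anharmonic potential. When $d\ge3$ they decay at the sharp rate of the linear wave equation, and small energy alone suffices for scattering. For $d\geq 3$ we also prove small data global existence for every quadratic derivative nonlinearity. No null condition is imposed, although the corresponding equations on $\mathbb R^2$ and $\mathbb R^3$ may blow up for arbitrarily small data.

## 1. Introduction

The wave equation on $\mathbb Z^d$ is the harmonic approximation to the motion of a crystal. This paper asks whether its dispersion survives the anharmonic terms. Put
$$\nabla_ju(x)=u(x+e_j)-u(x),\qquad \operatorname{div}z(x)=\sum_j\big(z_j(x)-z_j(x-e_j)\big),\qquad \Delta=\operatorname{div}\nabla .$$
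For real $u$, write $\partial u=(\partial_tu,\nabla u)$. Let $\mathcal Du(x)$ be the list of the values $\partial u(x+y)$, with $y$ in a fixed finite set. We study
$$\partial_t^2u-\Delta u=F(\mathcal Du),\qquad u(0)=g,\quad \partial_tu(0)=f, \tag{1.1}$$
and especially the momentum conserving case
$$\partial_t^2u-\Delta u=\operatorname{div}N(\mathcal Du). \tag{1.2}$$
Throughout, $F$ and $N$ are $C^3$ and vanish at $0$ together with their first derivatives. The main example is the scalar Fermi–Pasta–Ulam–Tsingou (FPUT) lattice, with Hamiltonian
$$\sum_x\Big(\tfrac12(\partial_tu)^2+\sum_jV(\nabla_ju)\Big),\qquad V\in C^4,\quad V(0)=V'(0)=0,\quad V''(0)=1 .$$
Here $N_j=V'(\nabla_ju)-\nabla_ju$. A generic potential has $V'''(0)\ne0$, so the nonlinearity is quadratic.

The linear theory is governed by $\omega(\xi)=\big(\sum_j(2-2\cos\xi_j)\big)^{1/2}$. Let $G$ be the kernel of $\sin(t\omega)/\omega$, and let $\langle t\rangle=2+|t|$. For $d\ge3$ the sharp bound is $|G|\le C\rho_d(t)$, where
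$$\rho_3=\langle t\rangle^{-7/6},\qquad \rho_4=\langle t\rangle^{-3/2}\log\langle t\rangle,\qquad \rho_d=\langle t\rangle^{-(2d+1)/6}\quad(d\ge5).$$
This is due to Schultz [14] for $d=3$, to Bi, Cheng and Hua [2, 3] for $d=4,5$, and to You and Zhan [20] in higher dimensions. For $d=2$ the rate is $\langle t\rangle^{-2/3}$ [14].

These bounds have been applied to power nonlinearities of sufficiently high degree in [2, 3, 19]. Mielke and Patz [12] proved dispersive stability of FPUT chains with nonlinearities of degree greater than four. Hua and Wang [7] obtained long-time existence for quasilinear lattice equations. Pelinovsky and Schneider [13] justified the KP-II approximation of the planar FPUT lattice on long finite time intervals.

Quadratic terms in the physical dimensions lie beyond these methods. Given a decay rate $t^{-\sigma}$, the argument of Strauss [18] handles them only if $\sigma>3/2$, that is $d\ge5$. Strichartz estimates require $\sigma\ge2$, that is $d\ge6$. The continuum also suggests a negative answer. On $\mathbb R^2$ and $\mathbb R^3$, small solutions of quasilinear wave equations that violate the null condition [10] generically blow up [1, 8], and the continuum FPUT equation violates it when $V'''(0)\neq0$.

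We consider solutions with $\partial u\in C(\mathbb R;\ell^2)$, a class in which uniqueness is elementary. We say that $u$ *scatters* if there are finite energy solutions $u_\pm$ of the linear equation with $\|\partial(u-u_\pm)(t)\|_2\to0$ as $t\to\pm\infty$. Our main result is the following.

**Theorem 1.1.** *Let $d\ge2$. There are $\varepsilon_0,C>0$ such that, if $g\in\ell^2$ and $\varepsilon=\|\nabla g\|_1+\|f\|_1\le\varepsilon_0$, then the solution of (1.2) is global and scatters. Moreover*
$$\|u(t)\|_\infty+\|\partial u(t)\|_\infty\le C\varepsilon\,\rho_d(t)\qquad\text{if } d\ge3,$$
$$\|u(t)\|_4\le C\varepsilon\langle t\rangle^{-1/3},\qquad \|\partial u(t)\|_4\le C\varepsilon\langle t\rangle^{-3/8}\qquad\text{if } d=2 .$$

**Remark 1.2.** The rate $\rho_d$ is already optimal for $N=0$. The restriction $d\geq2$ is necessary: for $d=1$ and $V'''(0)\ne0$ there are solitary waves whose strain and velocity are arbitrarily small in $\ell^1$ [5]. For $d=2$ we do not obtain the sharp $\ell^\infty$ rate.

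The proof starts from a geometric observation. Three interacting frequencies determine a triangle with sides $\omega_1,\omega_2,\omega_3$ inscribed in a fixed sphere. Heron's formula then gives $|\pm\omega_1\pm\omega_2\pm\omega_3|\gtrsim\omega_1\omega_2\omega_3$. The absence of exact three-phonon resonances in this model is known in kinetic theory [16]. The quantitative bound, and the formula behind it, let us remove the quadratic terms by a normal form in the sense of Shatah [15].

This normal form is very singular for long, nearly parallel waves. We control it by an angular decomposition. We also define it implicitly, so that the new cubic terms keep their divergence structure.

For $d\ge3$ no localization of the data is needed.

**Theorem 1.3.** *Let $d\ge3$. There are $\varepsilon_0,C>0$ such that, if $\|\partial u(0)\|_2\le\varepsilon_0$, then the solution of (1.2) is global, scatters, and satisfies*
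$$\|\partial u\|_{L^\infty_t\ell^2}+\|\partial u\|_{L^3_t\ell^6}\le C\|\partial u(0)\|_2 .$$
*The maps $\partial u(0)\mapsto\partial u_\pm(0)$ are bi-Lipschitz homeomorphisms between neighbourhoods of $0$ in the energy space.*

In particular, breathers and travelling waves cannot have arbitrarily small energy norm when $d\geq3$. Such a threshold was predicted for breathers in [4]. The proof adapts the method of Hadac, Herr and Koch for KP-II [6]; see also [11].

For localized data in $d\ge3$, the divergence structure can be dropped as well.

**Theorem 1.4.** *Let $d\ge3$. There are $\varepsilon_0,C>0$ such that, if $\varepsilon=\|\partial u(0)\|_{3/2}\le\varepsilon_0$, then the solution of (1.1) is global, scatters, and satisfies $\|\partial u(t)\|_3\le C\varepsilon\langle t\rangle^{-7/18}$.*

This includes $\partial_t^2u-\Delta u=(\partial_tu)^2$ on $\mathbb Z^3$. On $\mathbb R^3$, John [8] proved that every nontrivial smooth solution of this equation with compactly supported data blows up.

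The paper is organized as follows. Section 2 contains notation and linear estimates. Section 3 studies three-wave interactions. Theorems 1.1 and 1.4 are proved in Section 4, and Theorem 1.3 in Section 5.

## 2. Preliminaries

### 2.1. Basics on the lattice

We write $\|\cdot\|_p$ for the $\ell^p(\mathbb Z^d)$ norm and $\hat h(\xi)=\sum_xe^{-ix\cdot\xi}h(x)$. The operator $\sqrt{-\Delta}$ is also denoted by $\omega$. Implicit constants may depend on $d$ and on the nonlinearity.

Fix a small $c_0>0$ and a smooth partition $1=\sum_\lambda\beta_\lambda$ on $\mathbb T^d\setminus\{0\}$, with $\lambda\in\{1,\frac12,\frac14,\dots\}$. For $\lambda<1$, the function $\beta_\lambda=\beta(\omega/\lambda)$ is supported in $c_0\lambda\le\omega\le4c_0\lambda$. The function $\beta_1$ depends only on $\omega$ and is supported in $\omega\ge c_0$. Let $\tilde\beta_\lambda$ be similar cutoffs equal to $1$ on $\operatorname{supp}\beta_\lambda$.

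The corresponding multipliers are $P_\lambda$ and $\tilde P_\lambda$, and $h_\lambda=P_\lambda h$. A function *has frequency $\lambda$* if its Fourier transform is supported in $\operatorname{supp}\beta_\lambda$. Such a function obeys Bernstein's inequality $\|h\|_q\lesssim\lambda^{d(1/p-1/q)}\|h\|_p$ for $p\le q$.

A multiplier $\phi$ *has order $s$* if $|\partial^\alpha\phi|\lesssim_\alpha\omega^{s-|\alpha|}$ for all $\alpha$. In that case $\phi\tilde P_\lambda$ has a kernel of $\ell^1$ norm $O(\lambda^s)$. The real operators $R_j=\nabla_j\omega^{-1}$ have order $0$, and $\operatorname{div}$ has order $1$.

If $\nabla u\in\ell^2$, define $\omega u=\sum_jR_j^*\nabla_ju$. Then $\nabla_ju=R_j\omega u$. The unknown
$$U=\partial_tu+i\omega u$$
identifies the energy space, modulo constants, isometrically with $\ell^2(\mathbb Z^d;\mathbb C)$. We have $\mathcal Du=\operatorname{Re}TU$ for a vector $T$ of multipliers of order $0$. Both equations become
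$$LU=\mathcal A\,N(\operatorname{Re}TU),\qquad L=\partial_t-i\omega . \tag{2.1}$$
Here $\mathcal A=\operatorname{div}$ for (1.2), while $\mathcal A=I$ and $N=F$ for (1.1). Scattering means that $e^{-it\omega}U(t)$ converges in $\ell^2$.

Write $N(z)=N_2(z,z)+N_3(z)$, with $N_2$ symmetric and bilinear. For small $z,z'$,
$$|N_3(z)-N_3(z')|\lesssim(|z|+|z'|)^2|z-z'|,\qquad N_3(0)=0. \tag{2.2}$$
The quadratic part of (2.1) is $Q(U,U)$, where $Q(h,h')=\mathcal AN_2(\operatorname{Re}Th,\operatorname{Re}Th')$.

### 2.2. Results on dispersive estimates

Put $k_1=\langle t\rangle^{-3/4}$ if $d=2$, and $k_1=\rho_d$ if $d\ge3$. For $\lambda<1$ put
$$k_\lambda(t)=\lambda^d\langle\lambda t\rangle^{-(d-1)/2}\langle\lambda^3t\rangle^{-1/2}.$$
The next lemma is essentially contained in [14, 2, 20]. We derive the form that we need.

**Lemma 2.1.** *For $2\le r\le\infty$ we have $\|e^{it\omega}h_\lambda\|_r\lesssim k_\lambda(t)^{1-2/r}\|h_\lambda\|_{r'}$.*

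*Proof.* By interpolation it suffices to bound the kernel $K$ of $e^{it\omega}\tilde P_\lambda$ by $k_\lambda(t)$. We may assume $t\geq1$.

*Low frequencies.* Let $\lambda<1$. If $\lambda t\le1$, the trivial bound $\lambda^d$ suffices. If $|x|\le t/2$, integration by parts gives $\lambda^d\langle\lambda t\rangle^{-d}$. So assume $\lambda t>1$ and $|x|>t/2$, and put $e=x/|x|$.

For small $s$, the level set $\{\omega=s\}$ is $s\Sigma_s$, where
$$\Sigma_s=\Big\{|\eta|^2-\tfrac{s^2}{12}\sum_j\eta_j^4+O(s^4)=1\Big\}$$
depends smoothly on $s^2$ and is close to the unit sphere. Its support function is $H(s,e)=1+\frac{s^2}{24}\sum_je_j^4+O(s^4)$. Stationary phase on $\Sigma_s$ gives
$$K=\sum_\pm\int_{s\sim\lambda}e^{i(ts\pm|x|sH(s,e))}a_\pm(s)\,ds,\qquad |a_\pm|+\lambda|a_\pm'|\lesssim\lambda^{d-1}(\lambda|x|)^{-(d-1)/2}.$$
Since $\partial_s^2(sH)\sim\lambda$, van der Corput's lemma [17, Ch. VIII] and the trivial bound give the claim.

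*High frequencies, $d\ge4$.* We follow [20]. Write $e^{it\omega}\tilde\beta_1=\phi_t(\omega^2)$, with $\phi_t(E)=e^{it\sqrt E}a(E)$ and $a\in C_c^\infty(0,\infty)$. Then $|\hat\phi_t|\lesssim t^{-1/2}$, and outside an interval $y\sim t$ the $L^1$ norm of $\hat\phi_t$ is $O(t^{-\infty})$.

The kernel of $e^{iy\omega^2}$ has modulus $\prod_j|J_{x_j}(2y)|$. Fourier inversion and Hölder's inequality give
$$|K|\lesssim t^{-1/2}\sup_{n\ge0}\int_{y\sim t}|J_n(y)|^d\,dy+O(t^{-\infty}).$$
The classical bound $|J_n(y)|\lesssim y^{-1/4}(y^{1/3}+|y-n|)^{-1/4}$ now yields $\rho_d$.

*High frequencies, $d=3$.* Use Schultz's estimate $|G|\lesssim\langle t\rangle^{-7/6}$ and the identity
$$e^{it\omega}=\frac{\sin((t+\frac12)\omega)-e^{-i\omega/2}\sin(t\omega)}{\sin(\omega/2)} .$$
After multiplication by $\tilde\beta_1$, the coefficients are smooth and so have summable kernels.

*High frequencies, $d=2$.* Put $c_j=\cos\xi_j$ and $s_j=\sin\xi_j$. By [2, Lemma 3.1], the Hessian of $\omega$ has rank at least one. It degenerates only if $c_1=c_2=0$, or if $c_1c_2\ne0$ and $b_1+b_2=0$, where $b_j=c_j+c_j^{-1}-2$.

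In the second case we may assume $c_1>0>c_2$, and then $b_1>0$ and $c_1<|c_2|$. The null vector is $(s_j/c_j)_j$. The third derivative of $\omega$ along it is
$$-\omega^{-1}\sum_j s_j^4c_j^{-3}=-\omega^{-1}b_1\big[(1+c_1^{-1})^2-(1+c_2^{-1})^2\big]\ne0 .$$
In the first case, by symmetry, put $\xi=(\frac\pi2+a+b,\frac\pi2+a-b)$. Then
$$\omega=2+a-\tfrac14(a+b^2)^2+\tfrac14b^4+\dots,$$
where the remainder has weight above $4$ when $a,b$ have weights $2,1$.

Thus only folds and cusps occur, as found in [14]. Stationary phase in the nondegenerate variable and van der Corput's lemma in the other give $t^{-1/2-1/4}$. ∎

## 3. Three-wave interactions

Let $\xi_1+\xi_2+\xi_3=0$ in $\mathbb T^d$ and put $\omega_j=\omega(\xi_j)$. Let $\Omega=\pm\omega_1\pm\omega_2\pm\omega_3$, with any fixed choice of signs.

### 3.1. The resonance function

Define $\mathbf p(\xi)=(e^{i\xi_k}-1)_{k=1}^d\in\mathbb C^d=\mathbb R^{2d}$. Then $|\mathbf p(\xi)-\mathbf p(\eta)|=\omega(\xi-\eta)$. Hence the triangle with vertices $0,\mathbf p(\xi_1),\mathbf p(-\xi_2)$ has sides $\omega_1,\omega_2,\omega_3$. Heron's formula reads
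$$(\omega_1+\omega_2+\omega_3)(\omega_1-\omega_2+\omega_3)(\omega_2+\omega_1-\omega_3)(\omega_2-\omega_1+\omega_3)=4|\mathbf p(\xi_1)\wedge\mathbf p(-\xi_2)|^2 . \tag{3.1}$$
Up to sign, $\Omega$ is one of the four factors.

**Lemma 3.1.** *We have*
$$|\mathbf p(\xi_1)\wedge\mathbf p(-\xi_2)|\ge\frac{\omega_1\omega_2\omega_3}{2\sqrt d},\qquad|\Omega|\ge\frac{\omega_1\omega_2\omega_3}{12d}.$$

*Proof.* Assume that all $\omega_j>0$. The vertices lie on a sphere of radius $\sqrt d$, so the circumradius is at most $\sqrt d$. The area of a triangle is the product of its sides divided by four times its circumradius. This gives the first bound.

By symmetry, let $\omega_3$ be the longest side. The smallest factor in (3.1) is then $\omega_1+\omega_2-\omega_3$. The other three are at most $3\omega_3$, $2\omega_1$ and $2\omega_2$. The second bound follows. ∎

### 3.2. Trilinear estimates

Let $f_j$ have frequency $\lambda_j$. Put $\mu=\min\lambda_j$, $\lambda=\max\lambda_j$, and
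$$\Lambda=\int_{\xi_1+\xi_2+\xi_3=0}\frac{\hat f_1(\xi_1)\hat f_2(\xi_2)\hat f_3(\xi_3)}{\Omega}\,d\xi_1\,d\xi_2 .$$
This vanishes unless the two largest frequencies are comparable. We always assume that they are, so that $\lambda_1\lambda_2\lambda_3\sim\mu\lambda^2$.

**Lemma 3.2.** *For each dyadic $\theta$ with $\lambda\lesssim\theta\lesssim1$ there are multipliers $\Gamma_j^{\theta,\kappa}$, indexed by $\kappa$, with the following properties.*

1. *Their kernels are uniformly bounded in $\ell^1$, and for fixed $j,\theta$ their symbols have bounded overlap.*
2. *Each symbol is supported in two boxes of dimensions $O(\lambda_j)\times O(\lambda_j\theta)^{d-1}$.*
3. *If $\sum_j1/q_j=1$, then*
$$|\Lambda|\lesssim\sum_\theta\frac1{\mu\theta^2}\sum_\kappa\prod_{j=1}^3\|\Gamma_j^{\theta,\kappa}f_j\|_{q_j}. \tag{3.2}$$

*Proof.* Relabel so that $\lambda_2=\mu$, and write $\xi=\xi_1$, $\eta=\xi_2$. Insert the cutoffs $\tilde\beta_{\lambda_j}(\xi_j)$. On their support, call $\phi(\xi,\eta)$ a *symbol of size $A$* if
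$$|\partial_\xi^\alpha\partial_\eta^{\alpha'}\phi|\lesssim A\lambda^{-|\alpha|}\mu^{-|\alpha'|}\quad\text{for all }\alpha,\alpha'.$$

The cutoffs have size $1$, the functions $\omega_1,\omega_3$ have size $\lambda$, and $\omega_2$ has size $\mu$. The difference $\omega_1-\omega_3$ also has size $\mu$. This is trivial if $\mu\sim\lambda$, and follows from the fundamental theorem of calculus if $\mu\ll\lambda$.

So two factors in (3.1) have size $\lambda$ and two have size $\mu$. The product of any three has size $\mu\lambda^2$. Therefore
$$\frac1\Omega=\frac{\phi}{\mu|w|^2},\qquad w=\frac{\mathbf p(\xi)\wedge\mathbf p(-\eta)}{\lambda\mu},$$
where $\phi$ and $w$ are symbols of size $1$. By Lemma 3.1, $\lambda\lesssim|w|\lesssim1$.

If $\lambda=1$, then $1/\Omega$ is a symbol of size $\mu^{-1}$. The localized multiplier has a kernel of $\ell^1(\mathbb Z^{2d})$ norm $O(\mu^{-1})$. Hölder's inequality gives (3.2) with a single term, $\theta=1$ and $\Gamma_j=\tilde P_{\lambda_j}$.

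If $\lambda<1$, all frequencies are small, and we regard them as points of $\mathbb R^d$. Taylor expansion of $\mathbf p$ gives
$$w=-\frac{(i\xi)\wedge(i\eta)}{\lambda\mu}+\text{a symbol of size }\lambda. \tag{3.3}$$
Decompose smoothly into regions $|w|\sim\theta$. In such a region $|\xi\wedge\eta|\lesssim\lambda\mu\theta$. Hence the lines spanned by $\xi$, $\eta$ and $\xi+\eta$ make angles $O(\theta)$ with each other.

Decompose further with a partition of unity in $\xi$, adapted to double cones $\kappa$ of aperture $\theta$. All three frequencies then lie in a fixed enlargement of $\kappa$. Let $\Gamma_j^{\theta,\kappa}$ be a smooth cutoff to this enlargement at frequency $\lambda_j$. Properties 1 and 2 are clear.

Take the axis of $\kappa$ as first coordinate, and put $\xi=\lambda(x_1,\theta x')$ and $\eta=\mu(y_1,\theta y')$. The variables $(x,y)$ range over a bounded set. By (3.3) and $\theta\gtrsim\lambda$, the function $w/\theta$ has bounded derivatives of all orders in $(x,y)$, and its modulus is comparable to $1$.

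Thus the $(\theta,\kappa)$ piece of $1/\Omega$ is $\mu^{-1}\theta^{-2}$ times a normalized bump function in $(x,y)$. Its kernel has $\ell^1$ norm $O(\mu^{-1}\theta^{-2})$, and Hölder's inequality gives (3.2). ∎

Put $p^*=\max(p,p')$ and $n=\min(d,3)$.

**Corollary 3.3.** (a) *Suppose that $\sum_j1/p_j^*\ge1$, and that $a=\sum_j1/p_j-1$ satisfies $0\le a\le\min_j1/p_j$. Then*
$$|\Lambda|\lesssim\frac{(\mu^n\lambda^{n-1})^a}{\lambda_1\lambda_2\lambda_3}\prod_j\|f_j\|_{p_j}.$$

(b) *If $d\ge3$, then $|\Lambda|\lesssim c\,\|\hat f_1\|_{L^3}\|\hat f_2\|_{L^3}\|f_3\|_3$. Here $c=\lambda^{1/3}$ if $\lambda_3=\mu$, and $c=\mu^{1/2}\lambda^{-1/6}$ otherwise.*

*Proof.* Interpolating between $p=1,2,\infty$, property 1 gives
$$\big\|\,\|\Gamma_j^{\theta,\kappa}h\|_p\big\|_{\ell^{p^*}_\kappa}\lesssim\|h\|_p. \tag{3.4}$$
The boxes in property 2 have volume $O(\lambda_j^n\theta^{n-1})$.

(a) In (3.2), take $1/q_j=1/p_j-a$ for a function of lowest frequency, and $q_j=p_j$ for the other two. Bernstein's inequality on the boxes costs $(\mu^n\theta^{n-1})^a$. Sum in $\kappa$ by Hölder's inequality and (3.4). Since $a\le1/2$, the sum in $\theta$ is dominated by $\theta\sim\lambda$.

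(b) For $q\geq2$ and $j=1,2$, the Hausdorff–Young and Hölder inequalities give
$$\|\Gamma_j^{\theta,\kappa}f_j\|_q\lesssim(\lambda_j^3\theta^2)^{2/3-1/q}\,\|\widehat{\Gamma_j^{\theta,\kappa}f_j}\|_{L^3}.$$
The last norms are summable in $\ell^3_\kappa$ by bounded overlap.

If $\lambda_3=\mu$, take $(q_j)=(2,2,\infty)$, and apply Bernstein's inequality and (3.4) to $f_3$. The resulting factor is
$$\mu^{-1}\theta^{-2}(\lambda^3\theta^2)^{1/3}(\mu^3\theta^2)^{1/3}=\lambda\theta^{-2/3}.$$
Otherwise we may assume $\lambda_1=\mu$, and take $(q_j)=(6,2,3)$. The factor is
$$\mu^{-1}\theta^{-2}(\mu^3\theta^2)^{1/2}(\lambda^3\theta^2)^{1/6}=(\mu\lambda)^{1/2}\theta^{-2/3}.$$
Summing over $\theta\gtrsim\lambda$ finishes the proof. ∎

## 4. Proof of Theorems 1.1 and 1.4

We treat three cases together. By time reversal it suffices to consider $t\ge0$.

| | Case I | Case II | Case III |
|---|---|---|---|
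| equation | (1.2), $d=2$ | (1.2), $d\ge3$ | (1.1), $d\ge3$ |
| $\Vert h\Vert_X$ | $\sup\lambda^{-1}\Vert h_\lambda\Vert_2$ | $\sup\lambda^{-d/2}\Vert h_\lambda\Vert_2$ | $\sup\Vert\widehat{h_\lambda}\Vert_{L^3}$ |
| $\Vert h\Vert_Y$ | $\sup\lambda^{-1/2}\Vert h_\lambda\Vert_{4/3}$ | $\sup\Vert h_\lambda\Vert_1$ | $\sup\Vert h_\lambda\Vert_{3/2}$ |
| $(r,m,\gamma)$ | $(4,2,1)$ | $(\infty,2,1)$ | $(3,3,\frac23)$ |
| $\varrho_0(t)$ | $\langle t\rangle^{-3/8}$ | $\rho_d(t)$ | $\langle t\rangle^{-7/18}$ |
| $\varrho_1(t)$ | $\langle t\rangle^{-1/3}$ | $\rho_d(t)$ | $\langle t\rangle^{-1/3}\log\langle t\rangle$ |

The norms define Banach spaces $X,Y$ of $\ell^2$ functions. The Bernstein and Hausdorff–Young inequalities give
$$\ell^1\subset Y\subset X\subset\ell^2,\qquad\|h_\lambda\|_2\lesssim\lambda^{1/2}\|h\|_X,\qquad\|\mathcal Ah\|_Y\lesssim\|h\|_{r'}. \tag{4.1}$$
The group $e^{it\omega}$ is isometric on $X$. The hypotheses on the data give $\|U(0)\|_Y\lesssim\varepsilon$.

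We measure decay by
$$\mathcal N_0(h)=\sum_\lambda\|h_\lambda\|_r,\qquad\mathcal N_1(h)=\sum_\lambda\lambda^{-\gamma}\|h_\lambda\|_r .$$
Both are $O(\|h\|_X)$.

### 4.1. Linear estimates

**Lemma 4.1.** *For $i=0,1$ we have $\mathcal N_i(e^{it\omega}h)\lesssim\varrho_i(t)\|h\|_Y$.*

*Proof.* Let $t\ge1$ and $\|h\|_Y=1$, and apply Lemma 2.1. The term $\lambda=1$ is $O(\varrho_0)$, and $\varrho_0\lesssim\varrho_1$. For $\lambda<1$, the norm $\|e^{it\omega}h_\lambda\|_r$ is at most a constant times
$$\begin{aligned}
&\min\big(\lambda^{5/4}t^{-1/4},\ \lambda^{1/2}t^{-1/2}\big)&&\text{in Case I},\\
&\min\big(\lambda^{(d+1)/2}t^{-(d-1)/2},\ \lambda^{(d-2)/2}t^{-d/2}\big)&&\text{in Case II},\\
&\min\big(\lambda,\ \lambda^{2/3}t^{-1/3},\ \lambda^{1/6}t^{-1/2}\big)&&\text{in Case III}.
\end{aligned}$$
Split the sums at $\lambda=t^{-1/3}$, and in Case III also at $\lambda=t^{-1}$.

In Cases I and III the unweighted sum is $O(t^{-1/2})$ and the weighted sum is $O(\varrho_1)$. In Case II the weighted sum is $O(t^{-2(d-1)/3}+t^{-d/2}\log\langle t\rangle)$, which is $O(\rho_d)$. ∎

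### 4.2. The normal form

Put $h^+=h$ and $h^-=\bar h$. Then $Q(h,h')$ is a finite sum of terms
$$\phi_3\big[(\phi_1h^{\iota_1})(\phi_2h'^{\,\iota_2})\big],\qquad\iota_1,\iota_2\in\{+,-\}.$$
The multipliers $\phi_1,\phi_2$ have order $0$. The multiplier $\phi_3$ has order $1$ in Cases I and II, and order $0$ in Case III.

Define $B(h,h')$ by dividing the bilinear symbol of each term by
$$i\big(\iota_1\omega(\xi)+\iota_2\omega(\eta)-\omega(\xi+\eta)\big).$$
More precisely, $B$ is the sum of its dyadic pieces $P_\nu B(h_{\lambda_1},h'_{\lambda_2})$. It is symmetric and real bilinear.

**Lemma 4.2.** *We have*
$$\|B(h,h')\|_Y\lesssim\|h\|_X\|h'\|_X . \tag{4.2}$$
*Moreover, uniformly in $\nu$,*
$$\|P_\nu B(h,h)\|_m\lesssim\begin{cases}\mathcal N_1(h)^2&\text{in Cases I and III},\\ \mathcal N_1(h)\|h\|_X&\text{in Case II}.\end{cases} \tag{4.3}$$

*Proof.* By duality, each dyadic piece is estimated by Corollary 3.3 with $\lambda_3=\nu$. In Cases I and II there is an extra factor $\nu$ from $\phi_3$. For fixed $\nu$, either $\nu\sim\lambda$ and we sum over $\mu\lesssim\nu$, or $\nu=\mu$ and we sum over $\lambda\ge\nu$.

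To prove (4.2), let $\|h\|_X=\|h'\|_X=1$.

- In Case I, the exponents $(2,2,4)$ bound the $\ell^{4/3}$ norm of the piece by $\mu^{1/2}\lambda^{1/4}$. The sum is $O(\nu^{1/2})$.
- In Case II, the exponents $(2,2,\infty)$ bound its $\ell^1$ norm by $(\lambda_1\lambda_2)^{d/2-1}$. The sum is $O(1)$.
- In Case III, part (b) bounds its $\ell^{3/2}$ norm by $\lambda^{1/3}$ if $\nu=\mu$, and by $\mu^{1/2}\lambda^{-1/6}$ otherwise. The sum is $O(1)$.

For (4.3), use the exponents $(4,4,2)$, $(\infty,2,2)$ and $(3,3,\frac32)$ respectively. The $\ell^m$ norm of the piece is at most a constant times
$$\frac{\|h_{\lambda_1}\|_4\|h_{\lambda_2}\|_4}{\lambda_1\lambda_2},\qquad\frac{\|h_{\lambda_1}\|_\infty\|h_{\lambda_2}\|_2}{\lambda_1\lambda_2},\qquad\frac{\|h_{\lambda_1}\|_3\|h_{\lambda_2}\|_3}{\lambda^{4/3}} .$$
In Case II, $\sum_{\lambda_2}\lambda_2^{-1}\|h_{\lambda_2}\|_2\lesssim\|h\|_X$ because $d\ge3$. In Case III, $\lambda^{-4/3}\le(\lambda_1\lambda_2)^{-2/3}$. Summation gives (4.3). ∎

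By (4.1), equation (2.1) is an ordinary differential equation with a Lipschitz vector field near $0$ in $X$. Its solution is $C^1$ in $X$, and it continues as long as $\|U\|_X$ stays small.

By (4.2) and the inverse function theorem, there is then a unique small $Z(t)$, of class $C^1$ in $X$, such that
$$U=Z+B(Z,Z). \tag{4.4}$$
Also $Z(0)=U(0)-B(Z(0),Z(0))$ satisfies $\|Z(0)\|_Y\lesssim\varepsilon$.

The definition of $B$ gives $LB(Z,Z)=Q(Z,Z)+2B(Z,LZ)$. This identity holds for each dyadic piece, and the sums converge by Lemma 4.2. Substituting (4.4) in (2.1), we obtain
$$LZ+2B(Z,LZ)=\mathcal A\mathcal R,$$
$$\mathcal R=N_2\big(\operatorname{Re}T(U+Z),\operatorname{Re}TB(Z,Z)\big)+N_3(\operatorname{Re}TU).$$
By (4.2), the operator $I+2B(Z,\cdot)$ is inverted by a Neumann series on both $X$ and $Y$. Hence
$$\|LZ\|_Y\lesssim\|\mathcal R\|_{r'},\qquad\|LZ\|_X\lesssim\|\mathcal A\mathcal R\|_X . \tag{4.5}$$
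Finally, (2.2) gives the pointwise bound
$$|\mathcal R|\lesssim z\,(y+z^2),\qquad z=|TU|+|TZ|,\quad y=|TB(Z,Z)|. \tag{4.6}$$

### 4.3. The bootstrap argument

On an interval $[0,t_*]$ of existence, let
$$\delta=\sup_{t\le t_*}\Big(\|Z(t)\|_X+\frac{\mathcal N_0(Z(t))}{\varrho_0(t)}+\frac{\mathcal N_1(Z(t))}{\varrho_1(t)}\Big).$$
This is continuous in $t_*$, and is $O(\varepsilon)$ at $t_*=0$. We show that, as long as $\delta$ is small,
$$\delta\lesssim\varepsilon+\delta^3. \tag{4.7}$$
We use Duhamel's formula $Z(t)=e^{it\omega}Z(0)+\int_0^te^{i(t-s)\omega}LZ(s)\,ds$. Abbreviate $B=B(Z,Z)$. By (4.1) and (4.2),
$$\|P_\nu B\|_m\le\|P_\nu B\|_2\lesssim\nu^{1/2}\delta^2. \tag{4.8}$$

**Cases I and III.** Use (4.3) for $\nu\ge\langle t\rangle^{-2}$ and (4.8) for smaller $\nu$. This gives
$$\|y\|_m\lesssim\sum_\nu\|P_\nu B\|_m\lesssim\delta^2\langle t\rangle^{-2/3}\log^3\langle t\rangle .$$
Since $m\le r\le2m$, it follows that $\|z\|_r\lesssim\delta\varrho_0$ and $\|z^2\|_m\lesssim\delta^2\varrho_0^2$.

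In both cases $1/r'=1/r+1/m$. So (4.5) and (4.6) yield
$$\|LZ(t)\|_Y\lesssim\delta^3\varrho_0(t)\langle t\rangle^{-2/3}\log^3\langle t\rangle\lesssim\delta^3\langle t\rangle^{-26/25},$$
because $\frac38+\frac23=\frac{25}{24}$ and $\frac7{18}+\frac23=\frac{19}{18}$.

This bound is integrable, and its convolution with $\varrho_i$ is $O(\delta^3\varrho_i)$. Duhamel's formula and Lemma 4.1 give (4.7).

**Case II.** Write $\rho=\rho_d$. By (4.3), $\|P_\nu B\|_2\lesssim\delta^2\rho$. Together with (4.8) and Bernstein's inequality, this gives
$$\|z\|_2\lesssim\delta,\qquad\|z\|_\infty\lesssim\delta\rho,\qquad\|y+z^2\|_2\lesssim\delta^2\rho\log\langle t\rangle .$$
Bernstein's inequality also gives $\|\operatorname{div}\mathcal R\|_X\lesssim\|\mathcal R\|_{d/(d-1)}$. In (4.6), place $z$ first in $\ell^2$ and then in $\ell^{2d/(d-2)}$. By (4.5),
$$\|LZ\|_Y\lesssim\delta^3\rho\log\langle t\rangle,\qquad\|LZ\|_X\lesssim\delta^3\rho^{1+2/d}\log\langle t\rangle .$$
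The first bound is integrable, so $\|Z\|_X\lesssim\varepsilon+\delta^3$.

For the decay, Lemma 4.1 and $\mathcal N_1\lesssim\|\cdot\|_X$ give
$$\mathcal N_1(Z(t))\lesssim\varepsilon\rho(t)+\delta^3\int_0^t\min\big(\rho(t-s),\rho(s)^{2/d}\big)\,\rho(s)\log\langle s\rangle\,ds .$$
The integral over $s\le t/2$ is $O(\rho(t))$. For $s\ge t/2$, bound the minimum by $\rho(t-s)^{9/10}\rho(s)^{1/(5d)}$. Since $\rho^{9/10}$ is integrable, this part is $O(\rho(t))$ as well. As $\mathcal N_0\le\mathcal N_1$, we obtain (4.7).

### 4.4. Conclusion

For small $\varepsilon$, continuity and (4.7) give $\delta\lesssim\varepsilon$ on the whole interval of existence. The solution is therefore global. The stated bounds for $\partial u$ are those for $\|z\|_r$.

Since $\|LZ\|_X$ is integrable, $e^{-it\omega}Z(t)$ converges in $\ell^2$. Each $P_\nu B$ tends to $0$ in $\ell^2$ by (4.3). In Case III we interpolate here with the $\ell^{3/2}$ bound (4.2). By (4.8) and dominated convergence, $\|B\|_2\to0$. Hence $u$ scatters, and Theorem 1.4 is proved.

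In Theorem 1.1, $u(t)=g+\int_0^t\operatorname{Re}U$ lies in $\ell^2$, and $\omega u=\operatorname{Im}U$. Thus $\|u\|_r\lesssim\mathcal N_1(Z)+\mathcal N_1(B)$. By Bernstein's inequality and Lemma 4.2,
$$\mathcal N_1(B)\lesssim\varepsilon^2\sum_\nu\nu^{-1/2}\min\big(\nu,\langle t\rangle^{-2/3}\big)\lesssim\varepsilon^2\langle t\rangle^{-1/3}\quad\text{in Case I},$$
$$\mathcal N_1(B)\lesssim\varepsilon^2\rho_d\sum_\nu\nu^{d/2-1}\lesssim\varepsilon^2\rho_d\quad\text{in Case II}.$$
This completes the proof of Theorem 1.1. ∎

## 5. Space-time estimates and small energy solutions

In this section $d\ge3$ and $\mathcal A=\operatorname{div}$.

### 5.1. Strichartz estimates and bounded variation

For a right-continuous function $v:\mathbb R\to\ell^2$, define
$$[v]=\sup_{t_0<\dots<t_K}\Big(\sum_k\big\|e^{-it_{k+1}\omega}v(t_{k+1})-e^{-it_k\omega}v(t_k)\big\|_2^2\Big)^{1/2},$$
$$\|v\|_{V^2}=\sup_t\|v(t)\|_2+[v].$$
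We use the following result of [6, Section 2]. If $q>2$, then any bound $\|e^{it\omega}h\|_{L^q_t\ell^p}\le A\|h\|_2$ on a closed invariant subspace implies $\|v\|_{L^q_t\ell^p}\lesssim A\|v\|_{V^2}$ for $v$ with values in that subspace.

For all $\lambda$ we have $k_\lambda(t)\lesssim\min(\lambda^2|t|^{-1},\lambda^{3/2}|t|^{-7/6})$. The non-endpoint Strichartz estimates [9] therefore give, for $v$ of frequency $\lambda$,
$$\lambda^{-2/3}\|v\|_{L^3\ell^6}+\lambda^{-1/3}\|v\|_{L^6\ell^3}+\lambda^{-9/28}\|v\|_{L^4\ell^{7/2}}\lesssim\|v\|_{V^2}. \tag{5.1}$$

Suppose that $v,v'$ have $V^2$ norm $O(1)$. Either may be replaced by its conjugate in the next two estimates. If their frequencies are $\lambda$ and $\mu$, then
$$\|vv'\|_{L^2\ell^2}\lesssim\lambda^{1/3}\mu^{2/3}. \tag{5.2}$$
If both frequencies are comparable to $\lambda$, Bernstein's inequality from $\ell^{7/4}$ to $\ell^2$ gives
$$\|\tilde P_\mu(vv')\|_{L^2\ell^2}\lesssim\mu^{3/14}\lambda^{9/14}. \tag{5.3}$$

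Fix a Schwartz function $\psi$ with $\int\psi=1$ and $\operatorname{supp}\hat\psi\subset[-1,1]$. Put
$$S_Mv=e^{it\omega}\big(M\psi(M\cdot)*_t(e^{-it\omega}v)\big).$$
For $\tilde v=e^{-it\omega}v$ we have $\int\|\tilde v(t+s)-\tilde v(t)\|_2^2\,dt\le|s|\,[v]^2$. Hence
$$\|S_Mv\|_{V^2}\lesssim\|v\|_{V^2},\qquad\|v-S_Mv\|_{L^2\ell^2}\lesssim M^{-1/2}[v]. \tag{5.4}$$

Let $\mathcal S$ be the Banach space of $U\in C(\mathbb R;\ell^2)$ with finite norm
$$\|U\|_{\mathcal S}=\|U(0)\|_2+\sup_\lambda\lambda^{-1/3}[U_\lambda].$$
The weight constrains only the deviation from a free wave, since $[e^{it\omega}h]=0$. This is why it requires no extra assumption on the data. By (5.1),
$$\|U\|_{L^\infty\ell^2}+\|TU\|_{L^3\ell^6}+\sum_\lambda[U_\lambda]\lesssim\|U\|_{\mathcal S}. \tag{5.5}$$

### 5.2. The quadratic estimate

Write $\mathcal IH(t)=\int_0^te^{i(t-s)\omega}H(s)\,ds$.

**Proposition 5.1.** *We have $\|\mathcal IQ(U,U')\|_{\mathcal S}\lesssim\|U\|_{\mathcal S}\|U'\|_{\mathcal S}$.*

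*Proof.* Normalize both norms to $1$ and fix an output frequency $\nu$. By duality for each partition of the time axis, it suffices to show that
$$\Big|\int\langle P_\nu Q(U,U'),v\rangle\,dt\Big|\lesssim\nu^{1/3}$$
for finite sums $v=\sum_k1_{[t_k,t_{k+1})}e^{it\omega}h_k$ with $\sum_k\|h_k\|_2^2\le1$. Such a function has $\|v\|_{V^2}\lesssim1$.

Decompose the inputs into frequencies $\lambda_1,\lambda_2$. Put $\lambda_3=\nu$, and define $\mu,\lambda$ as in Section 3.2. Each piece is a finite sum of terms
$$\nu\int\sum_xw_1^{\iota_1}w_2^{\iota_2}w_3^{\iota_3}\,dt,$$
where $w_j$ has frequency $\lambda_j$ and $\|w_j\|_{V^2}\lesssim1$. The two inputs also satisfy $[w_j]\lesssim\lambda_j^{1/3}$.

Let $M=c\mu\lambda^2$ with $c$ small. If every $w_j$ is replaced by $S_Mw_j$, the integral vanishes. Indeed, the Fourier supports would force $|\Omega|\le3M$, contradicting Lemma 3.1. The integral converges absolutely, since $S_Mw_3$ decays rapidly in time.

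We are left with terms in which one factor is $w_j-S_Mw_j$. Place that factor in $L^2\ell^2$ by (5.4), and place the product of the other two in $L^2\ell^2$. There are three possibilities.

1. *The factor has one of the two higher frequencies.* By (5.2), the term is bounded by
$$\nu M^{-1/2}\lambda^{1/3}\mu^{2/3}\sim\nu\mu^{1/6}\lambda^{-2/3}.$$
The sum is $O(\nu^{1/2})$, whether $\nu\sim\lambda$ or $\nu=\mu$.

2. *It is the test function, and has the lowest frequency $\nu=\mu$.* By (5.2), the term is bounded by $\nu M^{-1/2}\lambda\sim\nu^{1/2}$. The sum over $\lambda\ge\nu$ is $O(\nu^{1/2}\log(2/\nu))$.

3. *It is an input, and has the lowest frequency $\mu$.* Now $\nu\sim\lambda$. The gain $[w_j]\lesssim\mu^{1/3}$ and (5.3) bound the term by
$$\nu M^{-1/2}\mu^{1/3}\mu^{3/14}\lambda^{9/14}\sim\mu^{1/21}\nu^{9/14}.$$
The sum over $\mu$ is $O(\nu^{9/14})$.

All three sums are $O(\nu^{1/3})$. ∎

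### 5.3. Proof of Theorem 1.3

For any $H$ we have $[P_\lambda\mathcal I\operatorname{div}H]\lesssim\lambda\|H\|_{L^1\ell^2}$. By (2.2) and (5.5), the cubic part of (2.1) is therefore controlled by the $L^3\ell^6$ norm. Combined with Proposition 5.1, this shows that
$$\Phi(U)=\mathcal I\operatorname{div}N(\operatorname{Re}TU)$$
satisfies, for small $U,U'\in\mathcal S$,
$$\|\Phi(U)-\Phi(U')\|_{\mathcal S}\lesssim(\|U\|_{\mathcal S}+\|U'\|_{\mathcal S})\|U-U'\|_{\mathcal S}. \tag{5.6}$$

Hence $U\mapsto e^{it\omega}U_0+\Phi(U)$ is a contraction on a small ball of $\mathcal S$ when $\|U_0\|_2\le\varepsilon_0$. Its fixed point is a global solution, depends on $U_0$ in a Lipschitz way, and satisfies $\|U\|_{\mathcal S}\lesssim\|U_0\|_2$. The space-time bounds follow from (5.5).

A function of bounded $2$-variation has limits at $\pm\infty$, and $\sum_\lambda[U_\lambda]<\infty$. So $U_\pm=\lim_{t\to\pm\infty}e^{-it\omega}U(t)$ exists in $\ell^2$, and the solution scatters.

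Finally, by (5.5) and (5.6), the map $U_0\mapsto U_\pm-U_0$ vanishes at $0$ and has Lipschitz constant $O(\varepsilon_0)$. By the Lipschitz inverse function theorem, $U_0\mapsto U_\pm$ is a bi-Lipschitz homeomorphism onto a neighbourhood of $0$. ∎
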